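\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\inthom}{\mathcal{H}\mathit{om}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\tors}{\mathit{tors}}

\begin{document}

\title[The Landau-Ginzburg model $W=z_1z_2z_3$ via a circle]{The Landau-Ginzburg model $M=\BC^3$, $W=z_1z_2z_3$\\ via local systems on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

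\begin{abstract}
We give a short proof of Nadler's theorem that microlocal sheaves along the Harvey-Lawson cone in $\BC^3$ are equivalent to torsion complexes on $\BP^1\setminus\{0,1,\infty\}$. After a unitary change of coordinates, the front of the cone encloses a single chamber, which is homotopy equivalent to a circle. The microlocal sheaves are the acyclic local systems on this chamber.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to simplify Nadler's calculation~\cite{N1} of the Landau-Ginzburg $A$-model of $M=\BC^3$, $W=z_1z_2z_3$. Following his ansatz, we take its branes to be microlocal sheaves along the Harvey-Lawson cone
$$
L=\{z\in M \mid W(z)\in\BR_{\geq0},\ |z_1|=|z_2|=|z_3|\}.
$$

To state the theorem, write $z=x+iy$, give $X=\BR^3\times\BR$ the coordinates $(x,t)$, and lift $L$ to the Legendrian
$$
\Lambda=\{(x,\,x\cdot y;\,[dt-2y\cdot dx]) \mid x+iy\in L\}\subset S^*X.
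$$
Over any field $k$, we write $\mu\Sh_\Lambda(X)$ for the dg category of constructible microlocal sheaves along $\Lambda$, and $\Coh_{\tors}$ for the bounded dg category of coherent complexes with finite support.

\begin{thm}[Nadler; Theorem~\ref{main thm} below]
The dg categories $\mu\Sh_\Lambda(X)$ and $\Coh_{\tors}(\BP^1\setminus\{0,1,\infty\})$ are equivalent.
\end{thm}

Here is the idea. Moving $L$ by a unitary matrix leaves the category unchanged, but it changes the front, that is, the image of the Legendrian in $X$. In coordinates where $z_1z_2$ becomes a sum of squares, the front is a hypersurface of revolution enclosing one chamber, which retracts to a circle. Every microlocal sheaf is a local system on this chamber extended by zero, and so is given by an invertible monodromy $m$. The circle collapses along the axis of revolution, and the singular support condition there says that $1-m$ is invertible. There are no other conditions.

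\begin{remark}
The proof in~\cite{N1} slices the front of $\Lambda$ by a three-sphere. This gives a surface with six arcs of double points, four $D_4^-$ singularities and five bounded chambers. Local calculations at the singularities are then glued into a configuration of four subspaces. Treumann and Zaslow~\cite{TZ} extend that method to cubic planar graphs. A second proof~\cite{N2}, valid for any number of variables, uses perverse schobers, the coherent-constructible correspondence and monadicity.

Our front has no crossings and no $D_4^-$ points, and there is nothing to glue. The inputs are general facts from Kashiwara and Schapira~\cite{KS}. In exchange, we appeal to contact invariance and lose sight of the symmetry permuting the $z_a$.
\end{remark}

\begin{remark}
The closest geometric precedent is the Legendrian torus of Dimitroglou Rizell~\cite{DR}, whose front is a figure-eight rotated about its axis. Dimitroglou Rizell and Golovko~\cite{DRG} showed that the link of $L$ is Legendrian isotopic to this torus, and recovered the pair of pants from its Chekanov-Eliashberg algebra. Our observation is that a linear map gives the cone $L$ itself a front of this kind, from which the whole dg category can be read off.

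The splitting $W=(z_1z_2)z_3$ also appears in Jeffs' Kn\"orrer periodicity~\cite{J}, where, following a proposal of Auroux, the Fukaya-Seidel category is a localization of the wrapped category of $\{z_1z_2=1\}$. See~\cite{AA} for a direct Floer-theoretic calculation. The sheaves we use are modeled on the familiar sheaf of the Legendrian unknot~\cite{STZ}.
\end{remark}

\section{Lens lemma}

\subsection{Preliminaries}\label{prelim}

Let $\pi:S^*X\to X$ and $p:X\to\BR^3$ be the projections. Call a codirection $[\xi\cdot dx+\tau\,dt]$ \emph{upward} if $\tau>0$ and \emph{horizontal} if $\tau=0$. Let $\lambda_0$ be the codirection $[dt]$ at the origin. By \emph{dilations} we mean the maps $(x,t)\mapsto(cx,c^2t)$ with $c>0$.

All functors are derived, and $\Loc$ denotes locally constant complexes with finite-dimensional total stalk cohomology. For the singular support $\ssupp(\cF)\subset S^*X$ we follow~\cite{KS}, so that $k_{\{t\geq0\}}$ and $k_{\{t<0\}}$ both have upward singular support. Let $D^b(X;\lambda)$ be the dg quotient of bounded complexes of sheaves by those whose singular support misses $\lambda$. The class of $\cF$ in $D^b(X;\lambda)$ determines $\ssupp(\cF)$ near $\lambda$. It also determines $(\Gamma_{\{h\geq0\}}\cF)_q$ whenever $h(q)=0$ and $[dh_q]=\lambda$.

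We use the following standard facts.

\begin{enumerate}
\item[(S1)] \cite[Prop.~5.4.5]{KS} Given a submersion, the following are equivalent: $\ssupp(\cF)$ is conormal to the fibers; $\cF$ is locally constant on the fibers; $\cF$ is locally a pullback. This applies locally to the orbits of a nonvanishing vector field.

\item[(S2)] \cite[Prop.~5.4.13]{KS} If $\ssupp(\cF)$ is upward, the same holds for the restriction of $\cF$ to a fiber of $p$. Hence $\cF$ is constant on every interval $\{x\}\times[a,b)$ whose interior avoids $\pi(\ssupp(\cF))$.

\item[(S3)] \cite[Prop.~6.6.1]{KS} If $Y$ is a submanifold and $\ssupp(\cF)\subset S^*_YX$ near $\lambda\in S^*_YX$, then $\cF$ is isomorphic in $D^b(X;\lambda)$ to a constant complex $V_Y$ supported on $Y$.

\item[(S4)] (Refined cut-off, \cite[\S6.1]{KS}.) If $\ssupp(\cF)$ misses a punctured neighborhood of $\lambda_0$ in the sphere $S^*_0X$, then $\cF$ is isomorphic in $D^b(X;\lambda_0)$ to some $\cF'$ with $\ssupp(\cF')\cap S_0^*X\subset\{\lambda_0\}$.

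\item[(S5)] (Sato's triangle, \cite[\S\S4.3--4.4, Cor.~5.4.10, Thm.~6.1.2]{KS}.) For constructible $\cF,\cG$, there is an exact triangle
$$
\inthom(\cF,k_X)_0\otimes\cG_0\to\inthom(\cF,\cG)_0\to\Gamma(S^*_0X,\muhom(\cF,\cG)).
$$
The sheaf $\muhom(\cF,\cG)$ on $S^*X$ is supported in $\ssupp(\cF)\cap\ssupp(\cG)$, and its stalk at $\lambda$ is the morphism complex in $D^b(X;\lambda)$.

\item[(S6)] (Contact invariance, \cite[Thm.~7.2.1, Cor.~7.2.2]{KS}.) Let $\chi$ be a germ of analytic cooriented contactomorphism fixing $\lambda_0$. An integral transform with constructible kernel gives an autoequivalence of $D^b(X;\lambda_0)$, and of its subcategory of constructible complexes, which moves singular supports by $\chi$.
\end{enumerate}

By a \emph{Legendrian cone} we mean a closed, subanalytic, upward, dilation-invariant Legendrian $\Sigma\subset S^*X$ which meets $S^*_0X$ only in $\lambda_0$ and is smooth elsewhere. Microlocal sheaves form a sheaf of dg categories on $\Sigma$, locally constant on the smooth locus (see~\cite[\S3.4]{N3} or~\cite[\S6]{NS}). Since the dilations contract $\Sigma$ to $\lambda_0$, the global sections are the stalk at $\lambda_0$:
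\begin{equation}\label{stalk}
\mu\Sh_\Sigma(X)=\{\cF\in D^b(X;\lambda_0)\text{ constructible}\mid \ssupp(\cF)\subset\Sigma\text{ near }\lambda_0\}.
\end{equation}
For $\Sigma=\Lambda$, this is the category studied in~\cite{N1}.

\subsection{Statement and proof}

Let $f:\BR^3\to\BR_{\geq0}$ be continuous, semialgebraic and homogeneous of degree two. Assume that the open cone $D=\{f>0\}$ is not dense, and that $f$ is smooth on $D$. Define the \emph{lens} and its \emph{rim} by
$$
Z=\{-f(x)\leq t<f(x)\}\cong D\times[-1,1),\qquad R=\partial D\times\{0\}.
$$
Say that a Legendrian cone $\Sigma$ \emph{bounds} $Z$ if it consists of the upward conormals to the two graphs $t=\pm f$ over $D$, together with some points over $R$.

For $\cE\in\Loc(D)$, let $\cE_Z$ be the pullback of $\cE$ to $Z$, extended by zero to $X$. It is constructible. If $\Sigma$ bounds $Z$, then $\ssupp(\cE_Z)\subset\Sigma$ away from $R$, by the two half-space examples above.

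\begin{lemma}[Lens Lemma]\label{lens}
If $\Sigma$ bounds $Z$, then $\cE\mapsto\cE_Z$ induces an equivalence
$$
\{\cE\in\Loc(D)\mid\ssupp(\cE_Z)\subset\Sigma\}\xrightarrow{\ \sim\ }\mu\Sh_\Sigma(X).
$$
\end{lemma}

\begin{proof}
Fix $c>\max_{|x|=1}f(x)$. The boxes $B=\{|x|<\epsilon,\ |t|<c\epsilon^2\}$ form a neighborhood basis of the origin, and each $p:Z\cap B\to D$ is a homotopy equivalence. Since extension by zero is fully faithful, we get $\Hom(\cE,\cE')\simeq\inthom(\cE_Z,\cE'_Z)_0$. Now $(\cE'_Z)_0=0$ and $\Sigma\cap S^*_0X=\{\lambda_0\}$, so (S5) identifies this with the morphism complex in $D^b(X;\lambda_0)$. Thus the functor is fully faithful.

By (S4), any object of $\mu\Sh_\Sigma(X)$ is represented by a bounded complex $\cF$ on a small box $B$ with $\ssupp(\cF)\subset\Sigma$. A dilation-invariant Legendrian is conormal to the dilation orbits. So $\cF$ is constant along these orbits by (S1), and $\Gamma(B,\cF)\simeq\cF_0$. Replacing $\cF$ by the cone of the resulting map $(\cF_0)_B\to\cF$ from a constant complex, we may assume $\cF_0=0$.

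By (S2), $\cF$ then vanishes on the positive $t$-axis. It is locally constant on $B\setminus\overline Z$, which is connected because $D$ is not dense, so it vanishes there. By (S2) again, it vanishes on the graph $t=f$. Hence $\cF$ is the extension by zero of its restriction to $Z\cap B$. That restriction is locally a pullback along $t/f$ by (S1), and is constant on each interval $\{x\}\times[-f(x),f(x))$ by (S2). So it is locally constant, and $\cF\simeq\cE_Z|_B$ for a locally constant complex $\cE$ on $D$.

The stalk $\cE_x=(\Gamma_{\{t\geq-f\}}\cF)_{(x,-f(x))}$ is finite-dimensional, since for small $x\in D$ it can be computed from a constructible representative of our object. Finally, $\ssupp(\cE_Z)\subset\Sigma$ holds over $B$, and hence everywhere by dilation.
\end{proof}

The next lemma tests the condition $\ssupp(\cE_Z)\subset\Sigma$ along the rim.

\begin{lemma}\label{rim}
Let $\cF=\cE_Z$, let $Y\subset R$ be a submanifold of $X$, and let $q=(x_0,0)\in Y$. Suppose that $\ssupp(\cF)\subset\Sigma\cup S^*_YX$ over a neighborhood of $q$. Let $C$ be a connected component of $(S^*_YX)_q\setminus\Sigma$.
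\begin{enumerate}
\item If $C$ contains a horizontal codirection, then $\ssupp(\cF)$ misses $C$.
\item If $C$ contains $[dt]$, then $\ssupp(\cF)$ misses $C$ if and only if $\varinjlim_U\Gamma(U\cap D,\cE)=0$, where $U\subset\BR^3$ runs over the balls around $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda\in C$ as $[dh_q]$ with $h|_Y=0$. By (S3), we have $\cF\simeq V_Y$ in $D^b(X;\lambda)$, and necessarily $V\simeq(\Gamma_{\{h\geq0\}}\cF)_q$. Near $\lambda$, the set $\ssupp(\cF)$ is therefore empty if $V=0$, and is all of $S^*_YX$ otherwise. So $\ssupp(\cF)\cap C$ is open and closed in $C$, and it suffices to compute $V$ at one point of $C$. Note that $p$ is proper on $\overline Z$, and that $q$ is the only point of $\overline Z$ over $x_0$.

(1) Take $h$ to be a function of $x$ alone. A half-open interval has no compactly supported cohomology, so $p_*\cF=0$. Hence $V\simeq(\Gamma_{\{h\geq0\}}p_*\cF)_{x_0}=0$.

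(2) Take $h=t$. Since $\cF_q=0$, we have $V[1]\simeq\varinjlim_U\Gamma(U\times\BR_{<0},\cF)$. The set $Z\cap\{t<0\}\cong D\times[-1,0)$ is closed in $\{t<0\}$, so $\Gamma(U\times\BR_{<0},\cF)\simeq\Gamma(U\cap D,\cE)$.
\end{proof}

\subsection{First application}\label{first}

In Lemma~\ref{rim}, suppose that $Y$ has codimension at least two in $X$, and that $[dt]$ is the only point of $\Sigma$ over $q$. Then $(S^*_YX)_q\setminus\Sigma$ is a sphere of positive dimension with one point removed. It is connected and contains horizontal codirections, so $\ssupp(\cE_Z)\subset\Sigma$ over $q$. The basic example is a cusp edge, but the same reasoning will apply at the vertex of our cone.

\section{Landau-Ginzburg model}

\subsection{Background}

Let $\alpha=x\cdot dy-y\cdot dx$ on $M$. The map
$$
\iota:M\times\BR\to S^*X,\qquad\iota(x+iy,\,v)=(x,\ v+x\cdot y;\ [dt-2y\cdot dx])
$$
is a diffeomorphism onto the upward codirections, and it pulls $dt-2y\cdot dx$ back to $dv+\alpha$. The group $U(3)$ preserves $\alpha$. Through $\iota$, it therefore acts on the upward codirections by analytic cooriented contactomorphisms fixing $\lambda_0$.

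Let $K\subset M$ be the cone over a compact analytic surface in the unit sphere. Suppose that $\alpha|_K=0$ and $K\cap i\BR^3=\{0\}$. Then $|y|/|x|$ is bounded on $K\setminus\{0\}$, and $\Lambda(K)=\iota(K\times\{0\})$ is a Legendrian cone. If $g\in U(3)$ and $gK\cap i\BR^3=\{0\}$ as well, then~\eqref{stalk} and (S6) give
\begin{equation}\label{invariance}
\mu\Sh_{\Lambda(K)}(X)\simeq\mu\Sh_{\Lambda(gK)}(X).
\end{equation}

\subsection{Superpotential}

The cone $L$ consists of the points
$$
(re^{i(\phi+\psi)},\ re^{i(\phi-\psi)},\ re^{-2i\phi}),\qquad r\geq0.
$$
The form $\alpha=\sum_a|z_a|^2\,d\arg z_a$ vanishes on it. Also $L\cap i\BR^3=\{0\}$, because $W$ is imaginary on $i\BR^3$ and positive on $L\setminus\{0\}$. By definition, $\Lambda=\Lambda(L)$.

Consider the unitary map
$$
w=g(z)=\Big(\frac{z_1+z_2}{\sqrt2},\ \frac{z_1-z_2}{i\sqrt2},\ z_3\Big),
$$
for which $W=\frac12(w_1^2+w_2^2)w_3$. Up to an orthogonal change of $x$, its contact transformation is the Legendre transform in the single variable $x_1-x_2$. Put $\nu=(\cos\psi,\sin\psi)$. Since $(\phi,\nu)$ and $(\phi+\pi,-\nu)$ give the same point, we have
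$$
gL=\{(\sqrt2\,re^{i\phi}\nu,\ re^{-2i\phi})\mid r\geq0,\ |\phi|\leq\pi/2,\ \nu\in S^1\}.
$$
Write $x=(u,s)\in\BR^2\times\BR$. The Legendrian $\Sigma=\Lambda(gL)$ is then parametrized by
\begin{equation}\label{param}
\begin{gathered}
u=\sqrt2\,r\cos\phi\;\nu,\qquad s=r\cos2\phi,\qquad y=(\sqrt2\,r\sin\phi\;\nu,\ -r\sin2\phi),\\
t=x\cdot y=4r^2\sin^3\phi\,\cos\phi.
\end{gathered}
\end{equation}

\begin{lemma}\label{front}
The Legendrian $\Sigma$ is a Legendrian cone. It bounds a lens $Z$, invariant under rotations of $u$, over
$$
D=\{u\neq0,\ \sqrt2\,s<|u|\}.
$$
The rim is the union of the three subsets
$$
Y_0=\{0\},\qquad Y_1=\{u=0,\ s<0\},\qquad Y_2=\{\sqrt2\,s=|u|>0\}
$$
of $\{t=0\}$. The fiber of $\Sigma$ over a point of $Y_0$ or $Y_2$ is $\{[dt]\}$. The fiber over a point of $Y_1$ is the circle $\{[dt+\xi\cdot du] : |\xi|=2\sqrt2\,|s|\}$.
\end{lemma}

\begin{proof}
In~\eqref{param}, $x=0$ forces $r=0$. So $\Sigma$ is a Legendrian cone, and the map $(r,\phi,\nu)\mapsto x$ is proper. For $r>0$ and $0<\phi<\pi/2$, the ratio
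$$
\sqrt2\,s/|u|=2\cos\phi-1/\cos\phi
$$
decreases from $1$ to $-\infty$ with nonzero derivative. Hence these parameters map diffeomorphically onto $D$, and $t$ becomes a smooth positive function $f$ on $D$. It is semialgebraic, homogeneous of degree two and independent of $\nu$. Changing the sign of $\phi$ fixes $x$ and negates $t$. Being Legendrian and upward, these two pieces of $\Sigma$ are the upward conormals to the graphs $t=\pm f$.

The remaining parameter values are $r=0$, $\phi=\pm\pi/2$ and $\phi=0$. They all have $t=0$, and give $Y_0$, $Y_1$ and $Y_2$ respectively, with the stated codirections $[dt-2y\cdot dx]$. By properness, $f$ extends continuously by zero to $\BR^3$.
\end{proof}

\subsection{Mirror symmetry}

\begin{thm}\label{main thm}
Over any field $k$, we have equivalences of dg categories
$$
\mu\Sh_\Lambda(X)\simeq\{\cE\in\Loc(S^1)\mid\Gamma(S^1,\cE)=0\}\simeq\Coh_{\tors}(\BP^1\setminus\{0,1,\infty\}).
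$$
\end{thm}

\begin{proof}
The map $u/|u|:D\to S^1$ is a homotopy equivalence, so $\Loc(D)\simeq\Loc(S^1)$. By~\eqref{invariance} and Lemmas~\ref{lens} and~\ref{front}, the category $\mu\Sh_\Lambda(X)\simeq\mu\Sh_\Sigma(X)$ is the full subcategory of those $\cE\in\Loc(S^1)$ for which $\ssupp(\cE_Z)\subset\Sigma$. Only the rim needs to be examined.

Each $Y_a$ is a single orbit of the group generated by the dilations and the rotations of $u$. The complex $\cE_Z$ is locally constant along both flows. By (S1), its singular support over $Y_a$ therefore lies in $S^*_{Y_a}X$. Since $Y_1$ and $Y_2$ are open in the rim, Lemma~\ref{rim} applies at their points.

Along $Y_2$ there is no condition, by Section~\ref{first}.

At $q\in Y_1$, the fiber of $\Sigma$ is a circle of latitude in the upper half of the two-sphere $(S^*_{Y_1}X)_q$. One component of its complement contains the horizontal codirections, and the other contains $[dt]$. For a small ball $U$ around $p(q)$, the set $U\cap D=U\setminus\{u=0\}$ maps to $S^1$ by a homotopy equivalence. So by Lemma~\ref{rim}, the condition along $Y_1$ is exactly $\Gamma(S^1,\cE)=0$.

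When this holds, $\ssupp(\cE_Z)\subset\Sigma$ away from the origin. Section~\ref{first} then applies to $Y_0$, so the origin imposes nothing further. This proves the first equivalence.

Monodromy identifies $\Loc(S^1)$ with complexes of $k[m,m^{-1}]$-modules having finite-dimensional total cohomology, that is, with $\Coh_{\tors}(\BP^1\setminus\{0,\infty\})$. The complex $\Gamma(S^1,\cE)$ is the fiber of $1-m$ acting on a stalk of $\cE$. It vanishes exactly when the support avoids $m=1$, which gives the second equivalence.
\end{proof}

\end{document}
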